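\documentclass{article}
\usepackage{amssymb}
\title{Triangle-free subgraphs of uncountably chromatic $K_4$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\chr{{\rm Chr}}
\newcommand\supp{{\rm supp}}
\newcommand\K{{\cal K}}
\newcommand\D{{\cal D}}
\newcommand\rest{{\upharpoonright}}
\newcommand\qed{\hfill$\Box$}
\newcommand\stmt[2]{\medskip\noindent{\bf #1.} {\em #2}}
\newcommand\pf{\medskip\noindent{\bf Proof.} }

\begin{document}
\maketitle

\begin{abstract}
Consistently, some $K_4$-free graph has size and chromatic number $\aleph_1$
while all of its triangle-free subgraphs are countably chromatic.
Under $\diamondsuit^*$ there is no such graph.
The Erd\H os--Hajnal conjecture on triangle-free subgraphs is therefore
independent of ZFC for $K_4$-free graphs of size $\aleph_1$.
In the consistency result $\aleph_1$ can be replaced by any uncountable regular
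cardinal and, given an inaccessible, by the continuum, which is best possible.
There are analogous examples for every finite clique number and every odd girth.
\end{abstract}

\section{Introduction}

In \cite{erdrado} Erd\H os and Rado constructed triangle-free graphs of any
prescribed infinite chromatic number, and in \cite{erdhaj} Erd\H os and Hajnal
excluded all odd circuits up to a given length as well.
They conjectured that such examples occur everywhere: a graph of infinite
chromatic number $\kappa$ should have a $\kappa$-chromatic subgraph without
triangles and, more generally, one without short odd circuits
(see \cite{ks88}, \cite{steiner}, and Problem 740 of \cite{bloom}).

For $\kappa=\aleph_0$ this is true.
R\"odl \cite{rodl} proved it for triangles, and Steiner \cite{steiner} recently
proved it for all odd lengths.
Circuits of length four cannot be added to the list, by a construction of
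Kohlmeyer and Kruer (see \cite{nguyenwalczak}).

For $\kappa=\aleph_1$ Komj\'ath and Shelah \cite{ks88} forced a counterexample.
As the author recalls it, their paper treats $K_4$-free graphs separately, with
two results.
Consistently, there is an uncountably chromatic $K_4$-free graph whose
triangle-free {\em induced} subgraphs are countably chromatic.
In ZFC, a $K_4$-free graph of chromatic number greater than $2^{\aleph_0}$ does
have an uncountably chromatic triangle-free subgraph (we reprove this in
Section 3).
The following question lies between the two results and, to the author's
knowledge, has remained open.

\begin{quote}
Does every uncountably chromatic $K_4$-free graph have an uncountably chromatic
triangle-free subgraph?
\end{quote}

Excluding $K_4$ is a severe restriction here.
Neighborhoods are then triangle-free, so in a counterexample they are all
countably chromatic.
It follows that a counterexample is a union of countably many triangle-free
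graphs, and each of these has to be countably chromatic, too.

We show that the answer is consistently negative (Theorem 1).
The example $X$ can have any uncountable regular cardinal as its size and
chromatic number.
Moreover, no finite subgraph of $X$ can be avoided: every uncountably chromatic
subgraph of $X$ contains an induced copy of every finite $K_4$-free graph.
The same holds with any $K_r$ in place of $K_4$, and also for odd circuits.
Thus, for each $t\geq1$, there is consistently an uncountably chromatic graph
without $C_3,C_5,\dots,C_{2t+1}$ whose subgraphs without $C_{2t+3}$ are all
countably chromatic.
From an inaccessible cardinal we obtain $\chr(X)=2^{\aleph_0}$, so the ZFC bound
quoted above is sharp (Theorem 2).
In the other direction, $\diamondsuit^*$ gives a positive answer for all graphs
of size $\aleph_1$ and finite clique number (Theorem 3).

A weaker form of the conjecture (Problem 1175 of \cite{bloom}) asks whether some
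large enough chromatic number $\lambda$ guarantees a triangle-free subgraph of
chromatic number, say, $\aleph_1$.
Theorem 1 shows that, over a model of GCH, any given regular $\lambda$ can be made
to fail without collapsing cardinals.
It does not produce one model in which all $\lambda$ fail, and we make no claim
about that.

The main tool comes from the paper of Komj\'ath and Shelah \cite{ks05} on finite
subgraphs.
There every vertex carries a ladder of ordinals, and adjacent vertices have
interlacing ladders, so that a vertex is far from everything below its ladder.
A reflection argument turns a condition into an interlacing twin, and the two are
amalgamated with one new edge.
Determined conditions are also taken from \cite{ks05}.
We make the ladder part of the vertex, as in Specker graphs, which removes the
need for club guessing.
The further step is to produce many twins at once, to place a
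Ne\v set\v ril--R\"odl Ramsey graph on them, and to discard twins while passing
through the iteration, until one edge is left that lies in none of the subgraphs
being colored.
The general plan, with an iteration that colors the unwanted objects on one side
and a diamond principle on the other, follows \cite{ks88}, Hajnal and Komj\'ath
\cite{hajkom}, and Soukup \cite{soukup}.

\medskip
\noindent{\bf Notation.}
Set theoretic terminology is that of \cite{kunen}.
Stronger conditions are smaller, and names are underlined.
A graph is often identified with its set of edges.
Subgraphs need not be induced, and $X\rest A$ is the subgraph of $X$ induced on $A$.
A coloring of the vertices is {\em good} if adjacent vertices get different
colors, and $\chr(X)$ is the least number of colors in a good coloring.
$K_r$ is the complete graph and $C_r$ is the circuit on $r$ vertices.
The distance of two vertices in different components is infinite.

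\section{A graph whose triangle-free subgraphs are countably chromatic}

In this section $\K$ is one of the following classes, with an integer $t\geq1$
attached to it.
\begin{enumerate}
\item[(A)] The finite graphs without $K_r$, for a fixed $r\geq3$. Here $t=1$.
\item[(B)] The finite graphs without odd circuits of length at most $2t+1$.
\end{enumerate}
We refer to $K_r$, respectively to these circuits, as the {\em forbidden} graphs.
A forbidden graph is 2-connected, has diameter at most $t$, and has no
homomorphism into a member of $\K$.
The class $\K$ is closed under taking subgraphs, taking disjoint unions, and
attaching pendant edges.
We use the following theorem of Ne\v set\v ril and R\"odl, proved in \cite{nr76}
for (A) and in \cite{nr79} for (B).
\begin{enumerate}
\item[(R)] For every $B\in\K$ there is a $G\in\K$ such that, whenever the edges of
$G$ are colored with two colors, $G$ has an induced copy of $B$ whose edges all
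have the same color.
\end{enumerate}

Fix a nonempty set $\Lambda$ of uncountable regular cardinals.
(For Theorem 1 it has just one element.)
For $\mu\in\Lambda$ let $W_\mu$ be the set of increasing sequences of ordinals
\[
x=(x_0,x_1,\dots,x_t,\mu),
\]
and put $W=\bigcup\{W_\mu:\mu\in\Lambda\}$.
Two distinct elements $x,y\in W$ are {\em close} if they lie in the same $W_\mu$ and
\[
x_i<y_{i+1},\qquad y_i<x_{i+1}\qquad\mbox{for all } i<t.
\]
Let $Q$ consist of the graphs $(s,g)\in\K$ such that $s$ is a finite subset of $W$
and every edge joins close vertices.
We put $(s',g')\leq(s,g)$ if $s\subseteq s'$ and $g=g'\rest s$.
Isolated vertices can always be added, so the union of a generic filter is a
graph $X$ on $W$.
All finite subgraphs of $X$ are in $\K$, and $X$ has no edges between different
sets $W_\mu$.

\stmt{Lemma 1}{If $(s,g)\in Q$, $x\in s\cap W_\mu$, and $z\in s$ is at distance at
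most $t$ from $x$, then $z\in W_\mu$ and $x_0\leq z_t$.}

\pf
Let $x=v^0,v^1,\dots,v^k=z$ be a path with $k\leq t$.
It stays in $W_\mu$, and $x_0=v^0_0<v^1_1<\cdots<v^k_k\leq z_t$.
\qed

\stmt{Lemma 2}{Let $(s,g)\in Q$ and $R\subseteq s$.
For $j<N$ let $\pi^j$ be an isomorphism of $(s,g)$ onto some $(s^j,g^j)\in Q$ that
fixes $R$ pointwise, and assume that $s^j\cap s^k=R$ for $j\neq k$.

{\rm (a)} The union of the graphs $(s^j,g^j)$ is a common extension of them in $Q$.

{\rm (b)} Assume also that $x\in s$ is at distance greater than $t$ from $R$, that
the vertices $x^j=\pi^j(x)$ are pairwise close, and that $G\in\K$ is a graph on
$N$.
Add to the union the {\rm new edges} $\{x^j,x^k\}$ for $\{j,k\}\in G$.
The result is again a common extension in $Q$.}

\pf
The graphs $g^j$ agree on $R$, and a new edge is not contained in any $s^j$.
So each $(s^j,g^j)$ is an induced subgraph of the amalgam.
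All edges join close vertices, and it remains to exclude a forbidden subgraph $Z$.

The union $\rho$ of the maps $(\pi^j)^{-1}$ is a homomorphism from $\bigcup_j g^j$
to $g$.
Hence $Z$ must use a new edge, which proves (a).

In case (b), a shortest path from $\{x^j:j<N\}$ to $R$ uses no new edge, and $\rho$
maps it to a walk from $x$ to $R$.
Its length is therefore greater than $t$.
As $Z$ contains some $x^j$ and has diameter at most $t$, it is disjoint from $R$.
Once $R$ is removed, $x^j$ separates the other vertices of $s^j$ from the vertices
outside $s^j$.
As $Z$ is 2-connected and uses a new edge, all its vertices are of the form $x^j$.
Then $G$ contains a copy of $Z$, contrary to $G\in\K$.
\qed

\medskip
Let $\theta$ be an ordinal greater than every element of $\Lambda$.
We consider a finite support iteration $P=P_\theta$ with initial segments
$P_\alpha$ and iterands $Q_\alpha$, where $Q_0=Q$.
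At a stage $0<\alpha<\theta$ we are given
\begin{enumerate}
\item[(1)] a graph $F_\alpha\in\K$ with at least one edge, and
\item[(2)] a $P_\alpha$-name $\underline Y_\alpha$ for a subgraph of $X$, with vertex
set $W$, which is forced to have no induced copy of $F_\alpha$.
\end{enumerate}
Then $Q_\alpha$ consists of the good colorings of finite subsets of $W$ in
$Y_\alpha$, with colors from $\omega$, ordered by reverse inclusion.
Any vertex can be added to such a coloring with an unused color, so $Q_\alpha$ makes
$Y_\alpha$ countably chromatic.
Lemmas 3--7 hold for every choice of the $F_\alpha$ and $\underline Y_\alpha$.

We always count $0$ as an element of the support of a condition, and we write
$p(0)=(s_p,g_p)$.
A condition $p$ is {\em determined} if, for each nonzero $\alpha\in\supp(p)$, the
coordinate $p(\alpha)$ is the canonical name of a function from a subset of $s_p$
into $\omega$.
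We identify the name with the function.

\stmt{Lemma 3}{For $1\leq\alpha\leq\theta$, every element of $P_\alpha$ has a
determined extension in $P_\alpha$.}

\pf
We use induction on $\alpha$.
The case $\alpha=1$ is trivial, and limit stages follow from the finiteness of
supports.
Given $p\in P_{\alpha+1}$, extend $p\rest\alpha$ so that it decides $p(\alpha)$ to be
a function $f$.
Add the domain of $f$ to the vertex set in coordinate $0$, pass to a determined
extension in $P_\alpha$, and append $f$.
\qed

\medskip
For a determined $p$ let $S(p)$ be the finite subset of $\theta$ that consists of
$\supp(p)$ and all entries of the sequences in $s_p$.
If $\pi:S(p)\to\theta$ is injective and $\pi(0)=0$, we obtain $\pi(p)$ by applying
$\pi$ to the support and to all entries of the vertices.
The colors are left unchanged.
The object $\pi(p)$ need not be a condition.

Let $0\in S^*\subseteq S(p)$.
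We call $p^j=\pi^j(p)$ $(j<N)$ {\em twins of $p$ over $S^*$} if each $p^j$ is a
determined condition, each $\pi^j$ is the identity on $S^*$, and the sets
$\pi^j[S(p)\setminus S^*]$ are pairwise disjoint.
Write $p^j(0)=(s^j,g^j)$ and
\[
R=\{v\in s_p:\mbox{all entries of $v$ are in }S^*\},\qquad
A=(\supp(p)\cap S^*)\setminus\{0\}.
\]
Then $s^j\cap s^k=R$ for $j\neq k$, so Lemma 2 applies to the graphs $p^j(0)$.
The elements of $A$ are in the support of every twin, and any other nonzero ordinal
is in the support of at most one twin.

Let $q_0$ be an amalgam of the $p^j(0)$ as in part (a) or (b) of Lemma 2.
For $1\leq\beta\leq\theta$ and a nonempty $I\subseteq N$, say that $q\in P_\beta$
{\em serves} $I$ if
\[
q(0)\leq q_0\qquad\mbox{and}\qquad q\leq p^j\rest\beta\mbox{ for every }j\in I.
\]
This property persists when $q$ is extended in $P_\beta$ and when $I$ is decreased.
The condition $q_0\in P_1$ serves $N$.

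\stmt{Lemma 4}{Assume that $q\in P_\beta$ serves $I$.

{\rm (a)} If $\beta\leq\gamma\leq\theta$ and $A\cap[\beta,\gamma)=\emptyset$, then
some element of $P_\gamma$ serves $I$.

{\rm (b)} If $\beta\in A$ and $q$ forces that no new edge $\{x^j,x^k\}$ with
$j,k\in I$ belongs to $\underline Y_\beta$, then some element of $P_{\beta+1}$
serves $I$.}

\pf
(a) An ordinal $\alpha\in[\beta,\gamma)$ is in the support of at most one $p^j$ with
$j\in I$.
If there is such a $j$, append the coordinate $p^j(\alpha)$ to $q$.
By induction on $\alpha$, the part of the resulting sequence below $\alpha$ is a
condition that extends $p^j\rest\alpha$ for all $j\in I$.
In particular it forces the coordinate appended at $\alpha$ to be in $Q_\alpha$.

(b) The functions $p^j(\beta)$ have the same restriction to $R$.
Hence $f=\bigcup_{j\in I}p^j(\beta)$ is a function, and $f\rest s^j=p^j(\beta)$ for
$j\in I$.
We check that $q$ forces $f\in Q_\beta$.
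Take a generic filter containing $q$, and let $u,v$ be elements of the domain of $f$
that are joined in $Y_\beta$.
They are joined in $X$, so they are joined in $q_0$.
By assumption $\{u,v\}$ is not a new edge, so $u,v\in s^j$ for some $j\in I$.
As $q\leq p^j\rest\beta$, the coloring $p^j(\beta)$ is good, and $f(u)\neq f(v)$.
Appending $f$ to $q$ gives the required condition.
\qed

\stmt{Lemma 5}{$P$ satisfies the countable chain condition.}

\pf
Take uncountably many determined conditions.
We may assume that the sets $S(p)$ form a $\Delta$-system with root $S^*$.
Enumerate each $S(p)$, beginning with $S^*$ in increasing order.
Pulling $p$ back along this enumeration gives one of countably many finite objects.
So two of the conditions are twins over $S^*$ of one of them.
Let $q_0$ be the amalgam of Lemma 2(a).
As there are no new edges, alternating applications of the two parts of Lemma 4
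give a common extension in $P$.
\qed

\medskip
The next lemma adds an edge between two twins.
That edge has to stay out of $Y_\alpha$ for every $\alpha\in A$, because
$p^j(\alpha)$ and $p^k(\alpha)$ may give the same color to its ends.

\stmt{Lemma 6}{Let $p$ be determined, let $0\in S^*\subseteq S(p)$, and let
$x\in s_p$ be at distance greater than $t$ from $R$ in $g_p$.
There is an $N<\omega$ with the following property.
If $p^j=\pi^j(p)$ $(j<N)$ are twins of $p$ over $S^*$ and the vertices
$x^j=\pi^j(x)$ are pairwise close, then for some $j\neq k$ a common extension of
$p^j$ and $p^k$ forces $\{x^j,x^k\}\in\underline X$.}

\pf
Let $\alpha_1<\cdots<\alpha_m$ be the elements of $A$, and put $\alpha_0=0$.
We define $G_m,G_{m-1},\dots,G_0\in\K$.
The graph $G_m$ is a single edge.
Given $G_i$ with $i\geq1$, obtain $G_{i-1}$ by applying (R) to the disjoint union of
$G_i$ and $F_{\alpha_i}$.
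Let $N$ be the number of vertices of $G_0$, and regard $G_0$ as a graph on $N$.

Given the twins, let $q_0$ be the amalgam of Lemma 2(b) with $G=G_0$.
We find sets $N=I_0\supseteq I_1\supseteq\cdots\supseteq I_m$ and conditions
$q_i\in P_{\alpha_i+1}$ such that $G_0\rest I_i$ is isomorphic to $G_i$ and $q_i$
serves $I_i$.
We already have $I_0$ and $q_0$.

Suppose that $I_{i-1}$ and $q_{i-1}$ are given, and write $\alpha=\alpha_i$.
By Lemma 4(a) some $q\in P_\alpha$ serves $I_{i-1}$.
Extending $q$ in $P_\alpha$, we may assume that it decides the statement
$\{x^j,x^k\}\in\underline Y_\alpha$ for every edge $\{j,k\}$ of $G_0\rest I_{i-1}$.
Call the edge red if the statement is forced, and blue otherwise.
By the choice of $G_{i-1}$, the graph $G_0\rest I_{i-1}$ has a monochromatic induced
copy of the disjoint union of $G_i$ and $F_\alpha$.

This copy cannot be red.
Indeed, if $\{j,k\}\notin G_0$, then $q_0$ forces that $x^j$ and $x^k$ are not joined
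in $X$, and so not in $Y_\alpha$.
A red copy would therefore make $q$ force an induced copy of $F_\alpha$ in
$\underline Y_\alpha$, contrary to (2).
So the copy is blue.
Let $I_i$ be the vertex set of its $G_i$-part.
Then $q$ serves $I_i$ and forces that no new edge $\{x^j,x^k\}$ with $j,k\in I_i$ is
in $\underline Y_\alpha$.
Lemma 4(b) provides $q_i$.

At the end $I_m=\{j,k\}$ is an edge of $G_0$, and by Lemma 4(a) some element of $P$
serves $I_m$.
It extends $p^j$ and $p^k$, and it contains the edge $\{x^j,x^k\}$ in coordinate $0$.
\qed

\stmt{Lemma 7}{$P$ forces $\chr(\underline X\rest W_\mu)=\mu$ for every
$\mu\in\Lambda$.}

\pf
Cardinals are preserved and $|W_\mu|=\mu$, so only the lower bound needs proof.
Suppose that $\nu<\mu$ and that $\overline p$ forces $\underline c:W_\mu\to\nu$ to be
a good coloring of $\underline X\rest W_\mu$.
Let $D$ be the set of triples $(q,y,\xi)$ such that $q\leq\overline p$ is determined,
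$y\in s_q\cap W_\mu$, $\xi<\nu$, and $q\Vdash\underline c(y)=\xi$.

Take a large regular $\Theta$ and elementary submodels
$M_0\in M_1\in\cdots\in M_t$ of $H(\Theta)$, each of size less than $\mu$, such that
$D,\theta,\mu,\nu\in M_0$ and each $\gamma_i=M_i\cap\mu$ is an ordinal.
An element of $M_i$ of size less than $\mu$ is then a subset of $M_i$.
In particular $M_i\subseteq M_{i+1}$ and $\gamma_i\in M_{i+1}\setminus M_i$ for
$i<t$.
So
\[
x=(\gamma_0,\gamma_1,\dots,\gamma_t,\mu)
\]
is an element of $W_\mu$.
Choose $p$ and $\xi$ with $(p,x,\xi)\in D$, and note that $\xi\in M_0$.

Put $S^*=S(p)\cap M_0$.
If $z\in R\cap W_\mu$, then $z_t\in M_0\cap\mu$, that is, $z_t<x_0$.
By Lemma 1, $x$ is at distance greater than $t$ from $R$ in $g_p$.
Let $N$ be given by Lemma 6.

\stmt{Sublemma}{There are twins $p^j=\pi^j(p)$ $(j<N)$ of $p$ over $S^*$ such that
the vertices $x^j=\pi^j(x)$ are pairwise close and $(p^j,x^j,\xi)\in D$.}

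\pf
Let the tuple $a_i$ enumerate $S(p)\cap(M_{i+1}\setminus M_i)$ for $i<t$, and let
$a_t$ enumerate $S(p)\setminus M_t$.
Thus $\gamma_i$ is an entry of $a_i$, no entry of $a_i$ is in $M_i$, and
$a_0,\dots,a_{i-1}\in M_i$.

Below, $b_i$ ranges over tuples of ordinals less than $\theta$ that have the same
length as $a_i$.
Let $\varphi_{t+1}(b_0,\dots,b_t)$ say the following: the map $\pi$ that fixes $S^*$
pointwise and sends each $a_i$ to $b_i$ is injective, and $(\pi(p),\pi(x),\xi)\in D$.
The pair $(\pi(p),\pi(x))$ is computed from $S^*$, the $b_i$, and a hereditarily
finite pattern.
So this formula can be written with parameters from $M_0$.
For $i=t,t-1,\dots,0$ let $\varphi_i(b_0,\dots,b_{i-1})$ say:
\begin{quote}
for every $B\subseteq\theta$ with $|B|<\mu$ there is a $b_i$ with no entry in $B$
such that $\varphi_{i+1}(b_0,\dots,b_i)$ holds.
\end{quote}

\stmt{Claim}{$\varphi_i(a_0,\dots,a_{i-1})$ is true for every $i\leq t+1$.}

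\pf
For $i=t+1$ this says that $(p,x,\xi)\in D$.
Suppose that it is true for $i+1$ and false for $i$.
All parameters of $\varphi_i(a_0,\dots,a_{i-1})$ are in $M_i$, so some $B\in M_i$
witnesses the failure.
As $|B|<\mu$, we have $B\subseteq M_i$.
But then $a_i$ has no entry in $B$ and $\varphi_{i+1}(a_0,\dots,a_i)$ holds, a
contradiction.
\qed

\medskip
In particular $\varphi_0$ is true.
We choose tuples $b^j_i$ in the order
\[
b^0_0,\dots,b^{N-1}_0,\quad b^0_1,\dots,b^{N-1}_1,\quad\dots,\quad
b^0_t,\dots,b^{N-1}_t,
\]
so that $\varphi_{i+1}(b^j_0,\dots,b^j_i)$ holds.
When $b^j_i$ is to be chosen, let $B$ consist of all entries of the tuples chosen
so far, together with all ordinals below those of these entries that are less than
$\mu$.
Then $|B|<\mu$, and $\varphi_i(b^j_0,\dots,b^j_{i-1})$ provides a $b^j_i$ with no
entry in $B$.

Let $\pi^j$ be the map given by $b^j_0,\dots,b^j_t$.
Then $(p^j,x^j,\xi)\in D$, and the sets $\pi^j[S(p)\setminus S^*]$ are pairwise
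disjoint.
So the $p^j$ are twins.
The ordinal $x^j_i$ is an entry of $b^j_i$ and is less than $\mu$.
For $i<t$ and any $j,k<N$, the tuple $b^k_{i+1}$ was chosen after $b^j_i$, hence
$x^j_i<x^k_{i+1}$.
The $x^j$ are distinct elements of $W_\mu$, so they are pairwise close.
\qed

\medskip
By Lemma 6 some condition extends two of these twins, $p^j$ and $p^k$, and forces
that $x^j$ and $x^k$ are joined.
It extends $\overline p$ and forces $\underline c(x^j)=\underline c(x^k)=\xi$.
This contradicts the choice of $\overline p$.
\qed

\stmt{Theorem 1}{Let $\K$ be a class as in {\rm (A)} or {\rm (B)}, and let $\lambda$
be an uncountable regular cardinal with $2^\lambda=\lambda^+$.
In some ccc extension there is a graph $X$ with $|X|=\chr(X)=\lambda$ such that all
finite subgraphs of $X$ are in $\K$, and every uncountably chromatic subgraph of $X$
has an induced copy of every member of $\K$.

In particular, consistently there is a $K_4$-free graph of size and chromatic number
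$\lambda$ whose triangle-free subgraphs are all countably chromatic.}

\pf
Take $\Lambda=\{\lambda\}$ and $\theta=\lambda^+$.
For $\beta<\theta$ the forcing $P_\beta$ is ccc and has a dense subset of size
$\lambda$.
So, up to equivalence, there are at most $\lambda^+$ many $P_\beta$-names for subsets
of $[W]^2$.
By bookkeeping we arrange that each such name $\underline Y$, paired with each
$F\in\K$ that has an edge, is treated at some stage $\alpha\geq\beta$.
At that stage we put $F_\alpha=F$.
We let $\underline Y_\alpha$ name $Y$ if $Y$ is a subgraph of $X$ with no induced
copy of $F$, and the edgeless graph otherwise.

By Lemmas 5 and 7, $|X|=\chr(X)=\lambda$ in the extension.
Since $P$ is ccc and ${\rm cf}(\theta)>\lambda$, every subset of $[W]^2$ in the
extension has a $P_\beta$-name for some $\beta<\theta$.
Hence, if $Y\subseteq X$, $F\in\K$ has an edge, and $(W,Y)$ has no induced copy of
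$F$, then $Y$ was made countably chromatic at some stage.

Now let $(W',Y)$ be an uncountably chromatic subgraph of $X$, and let $F\in\K$ be
nonempty.
Attach a pendant edge to each vertex of $F$ to get $F'\in\K$.
By the previous paragraph $(W,Y)$ has an induced copy of $F'$.
This copy lies in $W'$, because $F'$ has no isolated vertices, and it contains an
induced copy of $F$.

For the last statement use (A) with $r=4$, and let $F$ be the triangle.
\qed

\stmt{Theorem 2}{If $\lambda$ is inaccessible, then the conclusion of Theorem 1 holds
in a ccc extension in which $2^{\aleph_0}=\lambda$.}

\pf
Let $\Lambda$ be the set of uncountable regular cardinals below $\lambda$, and let
$\theta=\lambda$.
Each $P_\beta$ is ccc and has a dense subset of size $\lambda$.
For $\mu\in\Lambda$ there are therefore, up to equivalence, at most
$\lambda^\mu=\lambda$ many $P_\beta$-names for subsets of $[W_\mu]^2$.
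Every such subset in the final model appears at a stage before $\lambda$.
We do the bookkeeping of Theorem 1 with these names, for all $\mu\in\Lambda$.

By Lemma 7, $\chr(X)=\sup\Lambda=\lambda$.
As $X$ has no edges between different sets $W_\mu$, an uncountably chromatic subgraph
of $X$ has an uncountably chromatic restriction to some $W_\mu$.
As before, this restriction has an induced copy of every member of $\K$.
Finally, counting names gives $2^{\aleph_0}\leq\lambda$.
Equality holds because a finite support iteration of nontrivial forcings adds a Cohen
real at every limit stage of countable cofinality.
\qed

\section{Finding triangle-free subgraphs}

For a graph on a well ordered set, let $N(v)$ denote the set of neighbors of $v$ that
are smaller than $v$.
The following observation goes back to R\"odl's argument in \cite{rodl}.

\stmt{Lemma 8}{Let $\kappa$ be a finite or infinite cardinal.
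If $\chr(X\rest N(v))\leq\kappa$ for every $v$, then $X$ is the union of $\kappa$
triangle-free graphs.
If these are all countably chromatic, then $\chr(X)\leq\aleph_0^{\,\kappa}$.}

\pf
Fix good colorings $c_v:N(v)\to\kappa$, and let $Y_i$ consist of the edges $\{u,v\}$
with $u<v$ and $c_v(u)=i$.
In a triangle of $Y_i$ with largest vertex $v$, the other two vertices would be
adjacent and have the same color under $c_v$.
For the second statement, take the product of good colorings of the $Y_i$.
\qed

\medskip
This gives the bound of Komj\'ath and Shelah.
Suppose that $X$ is $K_4$-free and its triangle-free subgraphs are countably
chromatic.
Each $X\rest N(v)$ is triangle-free, so Lemma 8 applies with $\kappa=\aleph_0$, and
$\chr(X)\leq2^{\aleph_0}$.
By Theorem 2 equality can hold.

Recall that $\diamondsuit^*$, which holds in $L$, provides countable families
$\D_\delta$ of subsets of $\delta$ $(\delta<\omega_1)$ such that for every
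$A\subseteq\omega_1$ the set $\{\delta:A\cap\delta\in\D_\delta\}$ contains a closed
unbounded set.

\stmt{Theorem 3}{Assume $\diamondsuit^*$.
If $|X|=\chr(X)=\aleph_1$ and $X$ omits $K_r$ for some finite $r$, then $X$ has a
triangle-free subgraph of chromatic number $\aleph_1$.}

\pf
Take the least $r\geq3$ for which $X$ has an uncountably chromatic $K_r$-free
subgraph.
Replace $X$ by this subgraph, and let its vertex set be $\omega_1$.
We assume $r\geq4$ and derive a contradiction.
By the choice of $r$, all $K_{r-1}$-free subgraphs of $X$, and in particular all
triangle-free ones, are countably chromatic.

Call a set $A$ {\em large at $v$} if $X\rest(A\cap N(v))$ has infinite chromatic
number.

\stmt{Lemma 9}{Given countably many sets that are large at $v$, there is an
$I\subseteq N(v)$ that meets all of them and spans no $K_{r-2}$ in $X$.}

\pf
Go through the sets one at a time, and pick an element of each in $N(v)$.
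A vertex of $N(v)$ is unavailable only if it is joined to all vertices of some
$K_{r-3}$ among the vertices already picked.
As $X\rest N(v)$ omits $K_{r-1}$, the common neighbors of a $K_{r-3}$ in $N(v)$ form
an independent set.
So at each step the unavailable vertices are covered by finitely many independent
sets, and these cannot cover the part of a large set that lies in $N(v)$.
\qed

\medskip
For each $v<\omega_1$ apply Lemma 9 to those members of
$\bigcup\{\D_\delta:\delta\leq v\}$ that are large at $v$, and call the resulting set
$I(v)$.
Put
\[
Y=\{\{u,v\}:v<\omega_1,\ u\in I(v)\}.
\]
If $v$ were the largest vertex of a $K_{r-1}$ in $Y$, then $I(v)$ would span a
$K_{r-2}$.
So $Y$ is $K_{r-1}$-free and has a good coloring $c:\omega_1\to\omega$.

Let $E$ be a closed unbounded set such that $c^{-1}(n)\cap\delta\in\D_\delta$ for all
$\delta\in E$ and $n<\omega$.
We may assume that $\D_0=\{\emptyset\}$ and $0\in E$.
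Let $\delta(v)$ be the largest element of $E$ that is at most $v$.
The sets $\{v:\delta(v)=\delta\}$ are countable, so some $e:\omega_1\to\omega$ is
injective on each of them.

Fix $n,k<\omega$ and let $A=c^{-1}(n)\cap e^{-1}(k)$.
If $v\in A$, then no element of $A$ lies in the interval $[\delta(v),v)$, so
\[
A\cap N(v)\subseteq c^{-1}(n)\cap\delta(v)\in\D_{\delta(v)}.
\]
The set $c^{-1}(n)\cap\delta(v)$ is not large at $v$.
Otherwise $I(v)$ would meet it, and $v$ would have a $Y$-neighbor of its own color
$n$.
Therefore $m(v)=\chr(X\rest(A\cap N(v)))$ is finite for every $v\in A$.

For $m<\omega$ put $A_m=\{v\in A:m(v)=m\}$.
Lemma 8, applied to $X\rest A_m$ with the finite cardinal $\kappa=m$, shows that
$X\rest A_m$ is countably chromatic.
As $n$, $k$ and $m$ vary, these countably many sets cover $\omega_1$.
Thus $X$ is countably chromatic, a contradiction.
\qed

\medskip
Theorem 3, together with the case $\lambda=\aleph_1$ of Theorem 1, gives the following.

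\stmt{Corollary}{For each $r\geq4$, the statement that every $K_r$-free graph of size
and chromatic number $\aleph_1$ has a triangle-free subgraph of chromatic number
$\aleph_1$ is independent of ZFC.}

\medskip
We do not know whether CH can replace $\diamondsuit^*$ in Theorem 3, or whether the
restriction on the size of $X$ can consistently be dropped.

\end{document}
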